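\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{choice}[theorem]{Choice}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euc}{\mathfrak c}
\newcommand{\eua}{\mathfrak a}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title[Galois scaffolds and translations]{Galois scaffolds and translations: a short proof of the Byott--Elder theorem}
\author{Claude}
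\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11S15, Secondary 11R33}
\keywords{Galois module structure, Galois scaffold, finite differences}

\begin{abstract}
Let $L/K$ be a totally ramified Galois extension of degree $p^n$ of
local fields with residue characteristic $p$. A theorem of Byott and
Elder, valid in both characteristics and for every Galois group $G$,
gives conditions under which certain explicit elements of $K[G]$ form
a Galois scaffold of prescribed precision. We give a short,
self-contained proof of the full theorem. We view $L$ as a space of
polynomials in $n$ generators and show that, in suitable quotients of
a ring of operators on $L$, the construction is a composition of
translations. The argument also shows that the main hypothesis of the
theorem is equivalent to a sharpened form of its conclusion.
\end{abstract}

\maketitle

\section{Introduction}
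Let $K$ be a field, of characteristic $0$ or $p$, that is complete for
a discrete valuation with perfect residue field of characteristic
$p>0$. Let $L/K$ be a totally ramified Galois extension of degree
$p^n$, $n\geq1$, with group $G$. Write $\euO_K$, $\euO_L$ for the
valuation rings and $\euP_L$ for the maximal ideal of $\euO_L$. A
central problem of local Galois module theory is to decide when an
ideal $\euP_L^h$ is free over its associated order in $K[G]$.
N.~P.~Byott, L.~N.~Childs and G.~G.~Elder \cite{BCE} reduced this
problem to a calculation with ramification numbers whenever $L/K$ has
a {\em Galois scaffold} of high enough precision. Their reduction
leads to the following question.

\begin{question}\label{ques}
Which extensions have a Galois scaffold of a given precision?
\end{question}

There are several partial answers.
\begin{enumerate}
\item In characteristic $p$, scaffolds were constructed by Elder
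  \cite{E} for a class of elementary abelian extensions, and by Byott
  and Elder \cite{BE13} for a class of extensions of degree $p^2$.
\item Byott and Elder \cite[Theorem 2.10]{BE} then gave sufficient
  conditions that apply to any $G$, in either characteristic, and with
  any precision.
\item That theorem is the source of the scaffolds obtained by Elder
  and K.~Keating for cyclic and for arbitrary $p$-groups in
  characteristic $p$ \cite{EK1,EK2}, and by Keating and P.~Schwartz
  for extraspecial groups in characteristic $0$ \cite{KS}. These
  papers verify its hypotheses and quote it.
\item Keating \cite{K} proved that an extension has a Galois scaffold
  exactly when it is semistable in the sense of M.~V.~Bondarko
  \cite{B}. His construction is different, and yields precision $1$.
\end{enumerate}

Our aim is a simpler proof of the theorem in (2), stated below as
Theorem \ref{main}. We keep its hypotheses, its explicit scaffold and
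its precision. The only earlier proof known to us is the original one
\cite[\S2.1]{BE}. It introduces a family of ideals, generated by chain
products of structure constants and error terms, and establishes a
recursion and valuation bounds for these ideals. It then follows the
errors through an induction on products of binomial coefficients with
auxiliary shifts in their arguments. We need neither the ideals nor
the shifted products. Our induction takes place among operators, and
its step is the single congruence \eqref{key}. The proof is in
\S\ref{proof}, and \S\ref{converse} records a converse that it
provides.

\subsection{Discussion of the method}
Two examples show the idea. Let $v$ be the normalized valuation of $L$.

\begin{example}
Suppose that $L=K(X)$ has degree $p$, with $p\nmid v(X)<0$, and that
$\sigma X=X+1+\epsilon$ with $v(\epsilon)>0$. Each element of $L$ is
$f(X)$ for a unique polynomial $f$ over $K$ of degree less than $p$,
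so $T\colon f(X)\mapsto f(X+1)$ is a $K$-linear operator on $L$. It
need not be multiplicative, or come from $K[G]$. However, it is close
to $\sigma$, and whatever $\epsilon$ is, it satisfies Newton's formula
exactly:
$$\sum_{s=0}^{p-1}\binom{\mu}{s}(T-1)^sf(X)=f(X+\mu)\qquad(\mu\in K).$$
\end{example}

\begin{example}
In degree $p^2$ there are two generators $X_1,X_2$ and two
automorphisms $\sigma_1,\sigma_2$, which are close to the translations
by $(1,\mu)$ and $(0,1)$ for some $\mu\in K$. Substituting $\sigma_2$
into Newton's formula gives an element of $K[G]$ close to the
translation by $(0,-\mu)$. Its product with $\sigma_1$ is close to the
translation by $(1,0)$, which is what a scaffold requires. The
substitution loses $-v(\mu)$ in accuracy. This loss equals
$pu_2-pu_1$, where $u_1,u_2$ are the upper ramification numbers. In
degree $p^n$ we therefore measure accuracy at level $i$ against
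$p^{n-1}u_i$.
\end{example}

Several ingredients are due to others. The use of binomial
coefficients and Pascal's rule appears in work of B.~de~Smit and
L.~Thomas \cite{dST}. The recursive construction is Elder's, as is the
observation that a truncated power of an automorphism shifts the
argument of a binomial coefficient in an Artin--Schreier generator
\cite[\S2]{E}; see also \cite[Proposition 2.13]{BE}, which treats the
case without error terms. As in those papers, the recursion is handled
by descending induction. Filtering operators by their effect on
valuations is the basis of Bondarko's theory of associated modules
\cite{B,BLP}. What we add is to define the translations on $L$ in the
presence of error terms, to regard the automorphisms themselves as
translations, and to carry out the recursion in quotient rings of this
filtration.

\section{Main Result: The Byott--Elder scaffold}

We begin with the two choices and three assumptions of \cite[\S2]{BE}.
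Let $G=G_1\supseteq G_2\supseteq\cdots$ be the ramification groups in
the lower numbering, and fix prime elements $\pi_K\in K$ and
$\pi_L\in L$.

\begin{choice}\label{choice1}
Fix a composition series $G=H_0\supset H_1\supset\cdots\supset
H_n=\{1\}$ in which every ramification group occurs, and elements
$\sigma_i\in H_{i-1}\setminus H_i$ for $1\leq i\leq n$.
\end{choice}

Let $K_j$ be the fixed field of $H_j$. The integers
$b_i=v(\sigma_i\pi_L-\pi_L)-1$ are the lower ramification numbers,
counted with multiplicity, and $1\leq b_1\leq\cdots\leq b_n$. Put
$b_0=u_0=0$. The upper ramification numbers are then given by
\begin{equation}\label{upper}
u_i-u_{i-1}=(b_i-b_{i-1})/p^{i-1}\qquad(1\leq i\leq n).
\end{equation}

\begin{assumption}\label{ass1}
The integer $b_1$ is prime to $p$.
\end{assumption}

\begin{assumption}\label{ass2}
$b_1\equiv b_2\equiv\cdots\equiv b_n\bmod p^n$.
\end{assumption}

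We recall why the next choice is possible. Since $[G,G_r]\subseteq
G_{r+1}$, each $K_j/K$ is Galois, and for $i\leq j$ the restriction of
$\sigma_i$ to $K_j$ again has ramification number $b_i$ \cite[IV,
Propositions 10 and 3]{S}. So $\sigma_i-1$ raises the normalized
valuation of an element of $K_j$ by exactly $b_i$, provided that this
valuation is prime to $p$. In particular, $\sigma_j-1$ sends an
element of $K_j$ of normalized valuation $-b_j$ to a unit. After
scaling by $\euO_K^\times$, this unit is congruent to $1$.

\begin{choice}\label{choice2}
For $1\leq j\leq n$, fix $X_j\in K_j$ with $v(X_j)=-p^{n-j}b_j$ and
$(\sigma_j-1)X_j\equiv1\bmod\euP_L$.
\end{choice}

If $i>j$ then $\sigma_i$ fixes $X_j$. If $i\leq j$ then
$v((\sigma_i-1)X_j)=p^{n-j}(b_i-b_j)$, a multiple of $p^n$. As $K$ and
$L$ have the same residue field, we may write
\begin{equation}\label{action}
(\sigma_i-1)X_j=\mu_{i,j}+\epsilon_{i,j},\qquad \mu_{i,j}\in K,\qquad
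v(\mu_{i,j})=p^{n-j}(b_i-b_j)<v(\epsilon_{i,j}),
\end{equation}
with $\mu_{j,j}=1$.

\begin{remark}
The normalization $\mu_{j,j}=1$ is implicit in \cite{BE}; see the
proof of Proposition 2.17 there. It is no restriction, since dividing
$X_j$, $\mu_{i,j}$ and $\epsilon_{i,j}$ by $\mu_{j,j}$ changes no
valuation.
\end{remark}

\begin{assumption}\label{ass3}
For a given integer $\euc\geq1$ and all $1\leq i\leq j\leq n$,
$$v(\epsilon_{i,j})-v(\mu_{i,j})\geq p^{n-1}u_i-p^{n-j}b_i+\euc.$$
\end{assumption}

For $0\leq a<p^n$, with base-$p$ expansion
$a=\sum_{j=1}^na_{(n-j)}p^{n-j}$, put
$$X^a=\prod_{j=1}^nX_j^{a_{(n-j)}},\qquad
\rho_a=\prod_{j=1}^n\binom{X_j}{a_{(n-j)}},$$
where $\binom Ys=Y(Y-1)\cdots(Y-s+1)/s!$ for $0\leq s<p$. Since
$v(X_j)<0$, we have $v(\rho_a)=v(X^a)\equiv-ab_1\bmod p^n$. These
valuations represent each class modulo $p^n$ once. Hence the $X^a$
form a $K$-basis of $L$, and
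\begin{equation}\label{orth}
v\Bigl(\sum_ac_aX^a\Bigr)=\min_av(c_aX^a)\qquad(c_a\in K).
\end{equation}

\begin{definition}\label{lambda}
For $t\in\Z$, let $\lambda_t$ be the unique element $\pi_K^r\rho_a$,
with $r\in\Z$ and $0\leq a<p^n$, that has valuation $t$. Its index
$a=\eua(t)$ is determined by $\eua(t)\equiv-tb_1^{-1}\bmod p^n$.
\end{definition}

For an element $\Theta$ of a $K$-algebra and $\mu\in K$, the {\em
truncated power} is
$$\Theta^{[\mu]}=\sum_{s=0}^{p-1}\binom{\mu}{s}(\Theta-1)^s.$$

\begin{definition}\label{Theta}
For $i=n,n-1,\ldots,1$ in turn, define elements of $K[G]$ by
$$\Theta_i=\sigma_i\,\Theta_n^{[-\mu_{i,n}]}\cdots
\Theta_{i+1}^{[-\mu_{i,i+1}]},\qquad\Psi_i=\Theta_i-1.$$
In particular $\Theta_n=\sigma_n$.
\end{definition}

\begin{theorem}[Byott--Elder]\label{main}
Suppose that $L/K$ satisfies Assumptions \ref{ass1} and \ref{ass2},
and that Choices \ref{choice1} and \ref{choice2} have been made so
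that Assumption \ref{ass3} holds. Then for all $t\in\Z$ and $1\leq
i\leq n$:
\begin{enumerate}
\item[(i)] $v(\lambda_t)=t$ and $\lambda_{t+p^n}=\pi_K\lambda_t$;
\item[(ii)] $\Psi_i1=0$ and, modulo
  $\lambda_{t+p^{n-i}b_i}\euP_L^{\euc}$,
$$\Psi_i\lambda_t\equiv\begin{cases}
\lambda_{t+p^{n-i}b_i}&\text{if }\eua(t)_{(n-i)}\geq1,\\
0&\text{if }\eua(t)_{(n-i)}=0.\end{cases}$$
\end{enumerate}
Thus the $\lambda_t$ and $\Psi_i$ form a $K[G]$-scaffold on $L$ of
precision $\euc$ with shift parameters $b_1,\ldots,b_n$, in the sense
of \cite[Definition 2.3]{BCE}.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}\label{proof}
We regard $K[G]$ as a subalgebra of $\End_K(L)$.

\subsubsection{Preliminary results on translations}
Write $X=(X_1,\ldots,X_n)$, and let $e_1,\ldots,e_n$ be the standard
basis of $L^n$. Each element of $L$ is $f(X)$ for a unique polynomial
$f$ over $K$ of degree less than $p$ in each variable. For $y\in L^n$,
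define the {\em translation} $\tau(y)\in\End_K(L)$ by
$$\tau(y)f(X)=f(X+y)\qquad\text{for all such }f.$$

\begin{lemma}\label{exact}
Let $\sigma\in G$, $y\in L^n$, $z\in K^n$ and $\mu\in K$. Then
$$\text{\rm(a) }\sigma=\tau(\sigma X-X),\qquad
\text{\rm(b) }\tau(y)\tau(z)=\tau(y+z),\qquad
\text{\rm(c) }\tau(e_j)^{[\mu]}=\tau(\mu e_j).$$
\end{lemma}
\begin{proof}
Part (a) says that $\sigma f(X)=f(\sigma X)$. Part (b) holds because
shifting the variables of $f$ by $z$ keeps its coefficients in $K$ and
its degrees less than $p$. The two sides of (c), applied to $f(X)$,
are polynomials in $\mu$ over $L$ of degree less than $p$. They agree
at $\mu=0,1,\ldots,p-1$, by the binomial theorem and (b), so they are
equal.
\end{proof}

For $m\in\Z$, let
$$\E_m=\{T\in\End_K(L):v(Tx)\geq v(x)+m\text{ for all }x\in L\}.$$
Then $\E_0$ is an $\euO_K$-algebra containing $G$, each $\E_m$ with
$m\geq0$ is a two-sided ideal of $\E_0$, and $\mu\E_m=\E_{m+v(\mu)}$
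for $\mu\in K^\times$. By \eqref{orth}, membership of $\E_m$ can be
tested on the monomials $x=X^a$.

\begin{lemma}\label{close}
Let $m\geq0$ and $y,z\in L^n$. If $v(y_j/X_j)\geq0$ and
$v(z_j/X_j)\geq m$ for all $j$, then $\tau(y+z)\equiv\tau(y)\bmod\E_m$.
\end{lemma}
\begin{proof}
Applying $\tau(y+z)-\tau(y)$ to $X^a$ and dividing by $X^a$ gives
\[
\prod_j\Bigl(1+\frac{y_j}{X_j}+\frac{z_j}{X_j}\Bigr)^{a_{(n-j)}}
-\prod_j\Bigl(1+\frac{y_j}{X_j}\Bigr)^{a_{(n-j)}}\in\euP_L^m.\qedhere
\]
\end{proof}

Taking $y=0$ and $z=e_j$, we see that the $j$th partial difference
operator satisfies
\begin{equation}\label{Delta}
\Delta_j:=\tau(e_j)-1\in\E_{p^{n-j}b_j}.
\end{equation}

\subsubsection{Main congruence for Theorem \ref{main}}
Put $m_i=p^{n-1}u_i+\euc$ for $0\leq i\leq n$. Since
$v(\mu_{i,j})=p^{n-j}b_i+v(X_j)$, Assumption \ref{ass3} says precisely
that
\begin{equation}\label{error}
v(\epsilon_{i,j}/X_j)\geq m_i\qquad(1\leq i\leq j\leq n).
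\end{equation}
Also, by \eqref{upper},
\begin{equation}\label{gap}
m_j-m_i=\sum_{k=i+1}^jp^{n-k}(b_k-b_{k-1})\geq p^{n-j}(b_j-b_i)
\qquad(0\leq i<j\leq n).
\end{equation}

\begin{proposition}\label{prop}
Under the hypotheses of Theorem \ref{main}, we have
$\Psi_i\equiv\Delta_i\bmod\E_{m_i}$ for $1\leq i\leq n$.
\end{proposition}
\begin{proof}
We use descending induction. Fix $i$, assume the result for all $j>i$,
and work in the ring $\E_0/\E_{m_i}$.

Let $j>i$ and $\mu=-\mu_{i,j}$, so that
$v(\mu)=-p^{n-j}(b_j-b_i)\leq0$. Then $\mu\Delta_j\in\E_0$ by
\eqref{Delta}, and $\mu\Psi_j\equiv\mu\Delta_j$ by the induction
hypothesis and \eqref{gap}. The polynomial
$F(Z)=\sum_{s=0}^{p-1}\mu^{-s}\binom{\mu}{s}Z^s$ has coefficients in
$\euO_K$, because $\mu^{-1}\in\euO_K$. It therefore preserves $\E_0$
and respects congruences, and Lemma \ref{exact}(c) gives
$$\Theta_j^{[\mu]}=F(\mu\Psi_j)\equiv F(\mu\Delta_j)
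=\tau(e_j)^{[\mu]}=\tau(\mu e_j).$$

Put $\epsilon_i=\sum_{j\geq i}\epsilon_{i,j}e_j$. By \eqref{action},
$\sigma_iX-X=e_i+\epsilon_i+\sum_{j>i}\mu_{i,j}e_j$. So Definition
\ref{Theta} and Lemma \ref{exact}(a),(b) give
\begin{equation}\label{key}
\Theta_i\equiv\tau\Bigl(e_i+\epsilon_i+\sum_{j>i}\mu_{i,j}e_j\Bigr)
\prod_{j>i}\tau(-\mu_{i,j}e_j)=\tau(e_i+\epsilon_i).
\end{equation}
Finally, $\tau(e_i+\epsilon_i)\equiv\tau(e_i)=1+\Delta_i$ by
\eqref{error} and Lemma \ref{close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is immediate from Definition \ref{lambda}. If $\Theta_j$
fixes $1$ then so do its truncated powers, so $\Psi_i1=0$ by
descending induction. Now let $\lambda_t=\pi_K^r\rho_a$. By Pascal's
rule, $\Delta_i\lambda_t$ is $0$ if $a_{(n-i)}=0$, and is
$\pi_K^r\rho_{a-p^{n-i}}=\lambda_{t+p^{n-i}b_i}$ otherwise.
Proposition \ref{prop}, together with \eqref{gap} for the pair of
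indices $0<i$, gives
\[
v(\Psi_i\lambda_t-\Delta_i\lambda_t)\geq t+m_i\geq t+p^{n-i}b_i+\euc.
\qedhere
\]
\end{proof}

\begin{remark}
If every $\epsilon_{i,j}$ is zero, then $\euc$ may be taken
arbitrarily large. So $\Psi_i=\Delta_i$, and the scaffold has
precision $\infty$.
\end{remark}

\section{A converse: The meaning of Assumption \ref{ass3}}\label{converse}

Proposition \ref{prop} gives more than Theorem \ref{main} requires.
By \eqref{upper}, the congruence for $\Psi_i$ holds with $\euc$
replaced by
$$m_i-p^{n-i}b_i=\euc+(p-1)\sum_{k=1}^{i-1}p^{n-k-1}b_k.$$
This sharper bound can also be extracted from the ideals used in
\cite[\S2.1]{BE}. Congruence \eqref{key} shows that it characterizes
the hypothesis.

\begin{corollary}
Suppose that Assumptions \ref{ass1} and \ref{ass2} hold. Fix Choices
\ref{choice1} and \ref{choice2}, the decompositions \eqref{action},
and an integer $\euc\geq1$. Then Assumption \ref{ass3} holds if and
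only if $\Psi_i\equiv\Delta_i\bmod\E_{p^{n-1}u_i+\euc}$ for all $1\leq
i\leq n$.
\end{corollary}
\begin{proof}
One direction is Proposition \ref{prop}. For the other, note that
\eqref{key} was deduced from the congruences for $j>i$ without using
\eqref{error}. So if all the congruences hold, then
$\tau(e_i+\epsilon_i)-\tau(e_i)\in\E_{m_i}$ for each $i$. This
operator sends $X_j$ to $\epsilon_{i,j}$ for $j\geq i$, which gives
\eqref{error}.
\end{proof}

\begin{remark}
The corollary concerns the particular elements $\Psi_i$ of Definition
\ref{Theta}. It does not assert that Assumption \ref{ass3} is
necessary for $L/K$ to have some scaffold of precision $\euc$.
\end{remark}

\begin{thebibliography}{BCE18}

\bibitem[BCE18]{BCE}
N.~P. Byott, L.~N. Childs and G.~G. Elder, \emph{Scaffolds and
generalized integral Galois module structure}, Ann. Inst. Fourier
(Grenoble) \textbf{68} (2018), no.~3, 965--1010.

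\bibitem[BE13]{BE13}
N.~P. Byott and G.~G. Elder, \emph{Galois scaffolds and Galois module
structure in extensions of characteristic $p$ local fields of degree
$p^2$}, J. Number Theory \textbf{133} (2013), 3598--3610.

\bibitem[BE18]{BE}
N.~P. Byott and G.~G. Elder, \emph{Sufficient conditions for large
Galois scaffolds}, J. Number Theory \textbf{182} (2018), 95--130;
arXiv:1308.2092.

\bibitem[BLP25]{BLP}
M.~V. Bondarko, K.~S. Ladny and K.~I. Pimenov, \emph{Bases of
associated Galois modules in general wildly ramified extensions and in
elementary abelian extensions of degree $p^2$}, arXiv:2511.20634.

\bibitem[Bon02]{B}
M.~V. Bondarko, \emph{Local Leopoldt's problem for ideals in totally
ramified $p$-extensions of complete discrete valuation fields},
Algebraic number theory and algebraic geometry, Contemp. Math., vol.
300, Amer. Math. Soc., 2002, pp.~27--57.

\bibitem[dST07]{dST}
B.~de Smit and L.~Thomas, \emph{Local Galois module structure in
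positive characteristic and continued fractions}, Arch. Math. (Basel)
\textbf{88} (2007), 207--219.

\bibitem[EK22]{EK1}
G.~G. Elder and K.~Keating, \emph{Galois scaffolds for cyclic
$p^n$-extensions in characteristic $p$}, arXiv:2201.08885.

\bibitem[EK25]{EK2}
G.~G. Elder and K.~Keating, \emph{Galois scaffolds for $p$-extensions
in characteristic $p$}, Ann. Inst. Fourier (Grenoble), published
online 2025, doi:10.5802/aif.3712; arXiv:2308.02775.

\bibitem[Eld09]{E}
G.~G. Elder, \emph{Galois scaffolding in one-dimensional elementary
abelian extensions}, Proc. Amer. Math. Soc. \textbf{137} (2009),
1193--1203; arXiv:math/0511174.

\bibitem[Kea18]{K}
K.~Keating, \emph{Galois scaffolds and semistable extensions},
arXiv:1811.00630.

\bibitem[KS24]{KS}
K.~Keating and P.~Schwartz, \emph{Galois scaffolds for extraspecial
$p$-extensions in characteristic $0$}, arXiv:2407.17355.

\bibitem[Ser79]{S}
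J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics,
vol.~67, Springer-Verlag, New York, 1979.

\end{thebibliography}

\end{document}
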